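\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Ex1}[Thm]{Example}
\newtheorem{Rem1}[Thm]{Remark}

\newcommand{\stmod}{\underline{\mathrm{mod}}\text{-}}
\newcommand{\stHom}{\underline{\mathrm{Hom}}}
\newcommand{\stlrp}{\underline{\mathrm{lrp}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}

\title[Stable auto-equivalences]{A short proof of Li and Liu's theorem on stable auto-equivalences for symmetric algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the multiple cone construction of Li and Liu yields a stable auto-equivalence of a symmetric algebra. The functor and its adjoint are evaluated on objects only, and no block decomposition is needed. One argument covers both versions of their theorem. It also shows that one of their hypotheses can be omitted and that periodicity can be weakened to twisted periodicity.
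\end{abstract}

\maketitle

\section{Introduction}

In \cite{LL}, Li and Liu produced stable auto-equivalences of a symmetric algebra $A$ from a pair of subalgebras $R$ and $B$. Their work extends the stable twists that Dugas \cite{Dugas} had found for local algebras, and they applied it to endo-trivial modules and to Brauer graph algebras.

Let us recall the construction. The subalgebra $R$ is symmetric, $A_R$ is projective, and $B$ has a free bimodule resolution of period $q$. Replacing each $B\otimes_kB$ in one period of this resolution by $A\otimes_RA$ gives a complex of $A$-$A$-bimodules, from which $q$ successive shifted cones produce a bimodule $M_q$. Under either of two sets of hypotheses, $\Phi=-\otimes_AM_q$ is an auto-equivalence of $\stmod A$ \cite[Theorems 3.5 and 4.1]{LL}.

The proof in \cite{LL} follows Dugas in applying the criteria of Bridgeland \cite{Bri} to the class $\{T\}\cup T^\perp$, where $T=A/(\rad R)A$. Most of the work lies in computing the effect of $\Phi$ on morphisms $T\to T$ and $\Omega T\to T$. This is done with elements, once for each set of hypotheses. Bridgeland's criterion for essential surjectivity requires an indecomposable category, so a further argument is needed to follow the blocks of $A$.

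In this note, we show that it is enough to compute on objects. Let $\Psi=-\otimes_ADM_q$ be the two-sided adjoint of $\Phi$. The proof rests on two observations. Firstly, $\Phi$ and $\Psi$ are quasi-inverse as soon as $\Psi\Phi Y\cong Y\cong\Phi\Psi Y$ for all $Y\in\{T\}\cup T^\perp$, by isomorphisms which need not be natural. This is a dimension count (Proposition \ref{criterion}). Secondly, the triangles defining $M_q$ split after tensoring with $T$, and this forces the dual triangles to split as well. Since $A\otimes_RA$ is self-dual, cancellation then gives $\Psi T\cong\Phi T\cong T$.

The main result is Theorem \ref{main}, and both theorems of Li and Liu are special cases of it (Corollary \ref{LiLiu}). Condition $(d)$ of \cite[Section 4]{LL} turns out to be unnecessary, and $B$ may be twisted periodic, as in Grant's theorem for derived categories \cite{Grant}.

Several ingredients come from earlier work. The construction of $M_q$, Step 1 of our proof and the computation of $\Phi$ on $T^\perp$ are those of \cite{LL}; we include their proofs. The use of an object together with its orthogonal goes back to Ploog's treatment of spherical twists \cite{Ploog}, see also \cite{Grant,Dugas}. Proposition \ref{criterion} is a variant of \cite[Theorem 2.3]{Bri} and \cite[Lemma 5.1]{CKL}, in which specified maps are required to be invertible. The device of splitting a unit by a triangle identity and then using finiteness is familiar, for instance from \cite[Section 2]{Ric96} and \cite[Section 3]{Grant}.

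Section 2 contains the criterion and some standard facts on symmetric algebras. We prove the main theorem in Section 3. In Section 4 we deduce the two theorems of \cite{LL} and treat the case of a single cone.

\section{Preliminary}

Let $k$ be a field and $D=\Hom_k(-,k)$. Algebras and modules are finite dimensional, modules are right modules, subalgebras contain the identity, and functors are $k$-linear. For a class $\mathscr{C}$ of objects in a triangulated category $\mathscr{T}$, we write $\mathscr{C}^\perp$ for the class of all $X$ with $\mathscr{T}(Y,X)=0$ for every $Y\in\mathscr{C}$. For any object $T$ we have $(\{T\}\cup T^\perp)^\perp=0$, because an object $X$ of this class lies in $T^\perp$ and hence satisfies $\mathscr{T}(X,X)=0$.

\begin{Prop}\label{criterion}
Let $\mathscr{T}$ be a Hom-finite triangulated $k$-category, and let $\Phi,\Psi:\mathscr{T}\to\mathscr{T}$ be triangulated functors such that $\Psi$ is both left and right adjoint to $\Phi$. Let $\mathscr{C}$ be a class of objects with $\mathscr{C}^\perp=0$. If $\Psi\Phi Y\cong Y\cong\Phi\Psi Y$ for each $Y\in\mathscr{C}$, then $\Phi$ and $\Psi$ are quasi-inverse equivalences.
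\end{Prop}

\begin{proof}
Put $h(X,Z)=\dim_k\mathscr{T}(X,Z)$. For $Y\in\mathscr{C}$ and any $Z$,
\begin{equation}\label{eq:h}
h(\Phi Y,\Phi Z)=h(\Psi\Phi Y,Z)=h(Y,Z).
\end{equation}
Complete the unit at an object $X$ to a triangle $X\xrightarrow{\eta_X}\Psi\Phi X\to Z\to$. By a triangle identity $\Phi\eta_X$ is a split monomorphism, so $\Phi(\Psi\Phi X)\cong\Phi X\oplus\Phi Z$. Applying $h(\Phi Y,-)$ and using \eqref{eq:h}, we get
\[
h(Y,X)+h(Y,Z)=h(Y,\Psi\Phi X)=h(\Phi Y,\Phi X)=h(Y,X)
\]
for all $Y\in\mathscr{C}$. Thus $Z=0$, the unit is invertible, and $\Phi$ is fully faithful. By symmetry $\Psi$ is fully faithful too, so the counit $\Phi\Psi\to\mathrm{id}$ is also invertible.
\end{proof}

We now recall the standard facts that we need, cf.\ \cite[Section 3]{Dugas}. Let $\Lambda$ and $\Gamma$ be symmetric algebras, and let $L$ be a $\Lambda$-$\Gamma$-bimodule which is left-right projective, that is, projective on each side. Then $DL$ is left-right projective, and
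$\Hom_\Gamma(L,Z)\cong Z\otimes_\Gamma\Hom_\Gamma(L,\Gamma)\cong Z\otimes_\Gamma DL$.
The functors $-\otimes_\Lambda L$ and $-\otimes_\Gamma DL$ are exact and preserve projectives. Hence they induce triangulated functors on the stable categories, and
\begin{equation}\label{eq:adj}
\stHom_\Gamma(X\otimes_\Lambda L,Z)\cong\stHom_\Lambda(X,Z\otimes_\Gamma DL),
\end{equation}
naturally in $X$, $Z$ and $L$. Since $DDL\cong L$, the two functors are adjoint on both sides.

For a symmetric algebra $A$, let $\stlrp(A)$ be the category of left-right projective $A$-$A$-bimodules modulo projective bimodules. Its triangles come from short exact sequences, and these split on each side. So $X\otimes_A-:\stlrp(A)\to\stmod A$ preserves triangles for every $A$-module $X$. The duality $D$ preserves projective bimodules, so it sends triangles of $\stlrp(A)$ to triangles with the arrows reversed. Finally, $\stmod A$ is Hom-finite and Krull--Schmidt.

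\begin{Lem}\label{induction}
Let $R$ be a symmetric subalgebra of a symmetric algebra $A$, with $A_R$ projective, and let $T=(R/\rad R)\otimes_RA$. Then $A\otimes_RA$ is left-right projective, and for $X\in\stmod A$ the following hold:
\begin{enumerate}
\item $X\otimes_AD(A\otimes_RA)\cong X\otimes_RA$;
\item if $X\in T^\perp$, then $X\otimes_RA=0$ in $\stmod A$.
\end{enumerate}
\end{Lem}

\begin{proof}
Take $L={}_AA_R$ above. Then $DL\cong{}_RA_A$, so ${}_RA$ is projective, $A\otimes_RA$ is left-right projective, and induction is adjoint to restriction on both sides. The composite $X\mapsto X\otimes_RA$ is therefore adjoint to itself, and (1) follows from \eqref{eq:adj} by uniqueness of adjoints.

If $X\in T^\perp$, then $\stHom_R(R/\rad R,X)=0$. So the inclusion of a simple submodule into an indecomposable summand $U$ of $X_R$ factors through an injective module. It then extends to an embedding of its injective hull into $U$, and $U$ is injective. Hence $X_R$ is projective, and so is $X\otimes_RA$.
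\end{proof}

\section{The stable auto-equivalence and its inverse}

Throughout this section we work under the following hypotheses.

\medskip
{\bf Assumption:} $A$ is a symmetric algebra and $R$ is a symmetric subalgebra with $A_R$ projective. Put $J=\rad R$ and $T=A/JA=(R/J)\otimes_RA$. We are given a subalgebra $B$ of $A$ and an integer $q\geq1$ such that:
\begin{enumerate}
\item[(H1)] $BJ\subseteq JA$, so that $T$ is a $B$-$A$-bimodule.
\item[(H2)] The map $\phi:B\otimes_k(R/J)\to T$, $b\otimes\overline{r}\mapsto\overline{br}$, is an isomorphism in $\stmod R$.
\item[(H3)] There is an exact sequence of $B$-$B$-bimodules
\[
0\to W\to P_{q-1}\xrightarrow{\delta_{q-1}}\cdots\xrightarrow{\delta_1}P_0\xrightarrow{\delta_0}P_{-1}=B\to0
\]
with $P_p=(B\otimes_kB)^{m_p}$ for $p\geq0$, and $W\cong B$ as a right $B$-module.
\item[(H4)] There is a complex of $A$-$A$-bimodules
\[
C_{q-1}\xrightarrow{d_{q-1}}\cdots\xrightarrow{d_1}C_0\xrightarrow{d_0}C_{-1}=A
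\]
with $C_p=(A\otimes_RA)^{m_p}$ and $d_pj_p=j_{p-1}\delta_p$ for $p\geq0$. Here $j_p:P_p\to C_p$ is induced by the inclusion $B\subseteq A$.
\end{enumerate}

The bimodule $M_q$ is defined by the next lemma, which is \cite[Lemma 3.4]{LL}.

\begin{Lem}\label{triangles}
Put $M_0=A$ and $i_0=\mathrm{id}_A$. In $\stlrp(A)$ there are triangles
\begin{equation}\label{eq:tri}
M_{p+1}\xrightarrow{i_{p+1}}C_p\xrightarrow{f_p}M_p\to\qquad\text{with}\quad i_pf_p=d_p\qquad(0\leq p<q).
\end{equation}
\end{Lem}

\begin{proof}
Start with $f_0=d_0$. Suppose that a bimodule homomorphism $f_p:C_p\to M_p$ is given, with $f_pd_{p+1}=0$ if $p+1<q$. Choose a projective bimodule $Q$ and a map $v$ such that $(f_p,v):C_p\oplus Q\to M_p$ is surjective. Its kernel $M_{p+1}$ is left-right projective, and the projection $i_{p+1}:M_{p+1}\to C_p$ gives the triangle. If $p+1<q$, continue with $f_{p+1}(c)=(d_{p+1}(c),0)$.
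\end{proof}

\begin{Thm}\label{main}
Under the Assumption, and for any choice of triangles \eqref{eq:tri}, the functor $\Phi=-\otimes_AM_q$ is an auto-equivalence of $\stmod A$, with quasi-inverse $\Psi=-\otimes_ADM_q$.
\end{Thm}

\begin{proof}
We work in $\stmod A$ and write $\otimes$ for $\otimes_A$. As usual, $\add T$ consists of the direct summands of finite direct sums of copies of $T$. Besides \eqref{eq:tri} we use the dual triangles
\begin{equation}\label{eq:dual}
DM_p\xrightarrow{Df_p}DC_p\to DM_{p+1}\to\qquad(0\leq p<q).
\end{equation}
Note that $DM_0\cong M_0$, because $A$ is symmetric.

\medskip
{\it Step 1: Each $T\otimes f_p$ is a split epimorphism, each $T\otimes M_p$ lies in $\add T$, and $\Phi T\cong T$.}

The sequence in (H3) is split exact as a complex of right $B$-modules, and all its kernels are projective right $B$-modules. Applying $-\otimes_BT$, we obtain split exact sequences
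\[
0\to K_{p+1}\xrightarrow{\iota_{p+1}}P_p\otimes_BT\xrightarrow{\pi_p}K_p\to0\qquad(0\leq p<q)
\]
with $\delta_p\otimes_BT=\iota_p\pi_p$, where $K_0=B\otimes_BT$ and $\iota_0=\mathrm{id}$. All the $K_p$ lie in $\add T$, and $K_q=W\otimes_BT\cong T$.

By (H2), the map $\phi\otimes_RA:B\otimes_kT\to T\otimes_RA$, $b\otimes\overline{a}\mapsto\overline{b}\otimes a$, is an isomorphism in $\stmod A$. Taking $m_p$ copies of it, and the canonical isomorphism when $p=-1$, we get isomorphisms
\[
P_p\otimes_BT\to T\otimes C_p,\qquad \xi\otimes\overline{a}\mapsto\overline{1}\otimes j_p(\xi)a.
\]
By (H4) they commute with the differentials. We use them as identifications, so that $T\otimes d_p=\iota_p\pi_p$.

We claim that $T\otimes M_p$ can be identified with $K_p$ in such a way that $T\otimes i_p=\iota_p$. This is clear for $p=0$. If it holds for some $p<q$, then $\iota_p\circ(T\otimes f_p)=T\otimes d_p=\iota_p\pi_p$, and so $T\otimes f_p=\pi_p$ because $\iota_p$ is a split monomorphism. The image of \eqref{eq:tri} under $T\otimes-$ is then isomorphic to the split triangle formed by $\iota_{p+1}$ and $\pi_p$, by the identity on the second and third terms. This proves the claim for $p+1$, and Step 1 follows.

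\medskip
{\it Step 2: $T\otimes DM_p\cong T\otimes M_p$ for $0\leq p\leq q$. In particular, $\Psi T\cong T$.}

This holds for $p=0$. Assume it for some $p<q$, so that $T\otimes DM_p\in\add T$. By Step 1, $T\otimes f_p$ induces a surjection
\[
\stHom_A(T,T\otimes C_p)\to\stHom_A(T,T\otimes M_p).
\]
The naturality of \eqref{eq:adj} in the bimodule identifies this surjection with the map
\[
\stHom_A(T\otimes DC_p,T)\to\stHom_A(T\otimes DM_p,T)
\]
induced by $T\otimes Df_p$. Hence every morphism from $T\otimes DM_p$ to an object of $\add T$ factors through $T\otimes Df_p$. This applies to the identity of $T\otimes DM_p$, so $T\otimes Df_p$ is a split monomorphism.

Thus both \eqref{eq:tri} and \eqref{eq:dual} split after applying $T\otimes-$. By Lemma \ref{induction}(1),
\[
(T\otimes DM_p)\oplus(T\otimes DM_{p+1})\cong T\otimes DC_p\cong T\otimes C_p\cong(T\otimes M_p)\oplus(T\otimes M_{p+1}).
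\]
Cancelling the first summands by the Krull--Schmidt theorem completes the induction.

\medskip
{\it Step 3: Conclusion.}

Let $N\in T^\perp$. Lemma \ref{induction} gives $N\otimes C_p=0=N\otimes DC_p$ for $0\leq p<q$. So \eqref{eq:tri} and \eqref{eq:dual} yield $\Phi N\cong N[-q]$ and $\Psi N\cong N[q]$. Both functors commute with the suspension, hence $\Psi\Phi N\cong N\cong\Phi\Psi N$. By Steps 1 and 2 we also have $\Psi\Phi T\cong T\cong\Phi\Psi T$. Now apply Proposition \ref{criterion} with $\mathscr{C}=\{T\}\cup T^\perp$.
\end{proof}

\section{The two versions of the construction of Li and Liu}

We keep the notation of Section 3. Assumptions 1 and 2 of \cite{LL} both require that $A$ is symmetric, that $R$ is a non-semisimple symmetric subalgebra with $A_R$ projective, that (H2) holds, and that (H3) holds with $W=B$ as a bimodule. Their remaining conditions are the following.
\begin{itemize}
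\item Assumption 1: every element of $B$ commutes with every element of $R$.
\item Assumption 2: $JB=BJ$, condition (H4) holds, and the image of $1\in W$ in $C_{q-1}$ commutes with $R$. The last requirement is their condition $(d)$.
\end{itemize}

\begin{Cor}\label{LiLiu}{\rm(\cite[Theorems 3.5 and 4.1]{LL})}
If $(A,R,B)$ satisfies Assumption 1 or Assumption 2, then $-\otimes_AM_q$ is an auto-equivalence of $\stmod A$. In the second case, condition $(d)$ may be omitted.
\end{Cor}

\begin{proof}
In both cases $BJ=JB\subseteq JA$, which is (H1). By Theorem \ref{main}, it remains only to check (H4) under Assumption 1. A bimodule homomorphism out of $C_p$ is given by sending the $m_p$ standard generators to arbitrary elements that commute with $R$. Every element in the image of $j_{p-1}$ commutes with $R$, so there is a unique homomorphism $d_p$ with $d_pj_p=j_{p-1}\delta_p$. This is the map used in \cite{LL}. The composite $d_{p-1}d_p$ is zero, since it vanishes on the image of $j_p$, which generates $C_p$.
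\end{proof}

\begin{Rem1}
If $\overline{A}=A/\rad A$ is separable, for example if $k$ is perfect, then the equivalence is of Morita type: $M_q\otimes_ADM_q\cong A\cong DM_q\otimes_AM_q$ in $\stlrp(A)$. We recall the standard argument, cf.\ \cite{Ric98}. The unit $\mathrm{id}\to\Psi\Phi$ is induced by a bimodule homomorphism $A\to M_q\otimes_ADM_q$. Let $L$ be its cone in $\stlrp(A)$. Then $\overline{A}\otimes_AL$ is projective, so
\[
\Ext^1_{A^e}\big(L,\Hom_k(\overline{A},\overline{A})\big)\cong\Ext^1_A(\overline{A}\otimes_AL,\overline{A})=0,
\]
where $A^e=A^{\mathrm{op}}\otimes_kA$. By separability every simple bimodule is a summand of $\Hom_k(\overline{A},\overline{A})$, so $L$ is a projective bimodule. The other isomorphism is obtained in the same way.
\end{Rem1}

\begin{Ex1}
The subalgebra $B$ enters the proof of Theorem \ref{main} only through Step 1, and for a single cone one can do without it. Let $A$ and $R$ be as in Lemma \ref{induction}, and suppose that $T\cong(R/J)^2$ in $\stmod R$. Let $f_0:A\otimes_RA\to A$ be the multiplication and let $M_1$ be its kernel. The map $T\otimes_Af_0:T\otimes_RA\to T$ has the section $\overline{a}\mapsto\overline{1}\otimes a$, and $T\otimes_RA\cong T^2$ in $\stmod A$. Hence $T\otimes_AM_1\cong T$ by cancellation. Steps 2 and 3 now show that $-\otimes_AM_1$ is a stable auto-equivalence.

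In view of \cite[Lemma 4.1]{Dugas}, this includes the auto-equivalences underlying Dugas' spherical stable twists \cite[Theorem 5.4]{Dugas}. It also applies whenever (H1) and (H2) hold with $\dim_kB=2$. In particular, for the Brauer graph algebras of \cite[Subsection 6.2]{LL}, the bimodule $M_1$, which is treated there in characteristic $2$, induces a stable auto-equivalence in every characteristic.
\end{Ex1}

\end{document}
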